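\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\vocab}{\textit}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof of Wisdom and Foolishness\\ in Noisy Matching Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that many colleges rank students by independent noisy estimates of a common true value. Peng and Garg showed that, whatever the students prefer, a stable matching then selects the best students if the noise is light-tailed, and selects students without regard to value if the noise is long-tailed. We prove both theorems in about a page, starting from one observation: a student with a single offer accepts it. A college with few seats must therefore have a high cutoff. Given this bound, attenuation follows from a variance inequality, and amplification from a term-by-term comparison of two sums. The proof uses weaker hypotheses than the original. It also recovers the results on coalitions of colleges, improves the rate of convergence, and gives the limit for exponential and Gumbel noise.
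\end{abstract}

\section{Introduction}

A college that misjudges an applicant need not decide that applicant's fate, because other colleges form their own opinions. When there are many colleges, does the market correct their mistakes, or does it reward whoever benefits from the largest one?

\citet{peng2024wisdom} showed that either can happen. In their model, a student of true value $v$ receives the score $v+X_c$ at college $c$, where the $X_c$ are independent draws from a distribution $\DD$. There are seats for a fraction $S<1$ of the students, and student preferences are arbitrary. As the number $C$ of colleges grows, every stable matching behaves as follows:
\begin{enumerate}
\item If the maximum of many draws from $\DD$ concentrates, the matched students are, in the limit, the top $S$ fraction by true value (Theorem~\ref{thm:att}).
\item If $\DD$ is long-tailed, the chance of being matched tends to $S$ at every true value (Theorem~\ref{thm:amp}).
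\end{enumerate}

A stable matching is described by one admission cutoff for each college. The obstacle to proving these theorems is that the cutoffs depend on student preferences and may differ widely. In particular, a few colleges might seem able to have very low cutoffs. The original proofs work around this possibility by setting some colleges aside and analyzing the rest.

This article shows that the possibility does not arise. A constant fraction of students are rejected everywhere, so a constant fraction are rejected by all colleges other than a given college $c$. Any of these students who clears the cutoff of $c$ enrolls there, whatever their preferences. But $c$ has only $O(1/C)$ seats, and its noise is independent of the other colleges' noise. It follows that \emph{every} college admits a student below the top $S$ fraction with probability $O(1/C)$. With this bound on the lowest cutoff, both theorems can be proved almost as if all cutoffs were equal.

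Section~\ref{sec:related} compares our argument with earlier work. Sections~\ref{sec:model} and~\ref{sec:results} give the model and the two theorems. Section~\ref{sec:outline} proves the bound just described and explains its use. That bound and the two short Appendices~\ref{app:att} and~\ref{app:amp} make up the entire proof. Sections~\ref{sec:coalitions} and~\ref{sec:further} state extensions, which are proved in Appendix~\ref{app:ext}, and Section~\ref{sec:conclusion} concludes.

\section{Related Work}\label{sec:related}

\paragraph{Large matching markets.}
Stable matching originates with \citet{gale1962}. The description of stable matchings by market-clearing cutoffs, for a continuum of students, comes from \citet{abdulkadiroglu2015} and \citet{azevedo2016}. The model studied here is an instance of their framework.

\paragraph{Independent and shared evaluations.}
\citet{kleinberg2021} found that firms can hire better with independent evaluations than with a more accurate shared one. \citet{peng2024mono} brought this comparison to large matching markets. They proved attenuation for equal capacities and uniformly random student preferences, where all cutoffs coincide. More recently, \citet{kleinberg2026} bound the welfare loss from shared evaluations, and \citet{hedden2026} assess the wisdom-of-crowds argument against them.

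\paragraph{Comparison to \citet{peng2024wisdom}.}
The model and Theorems~\ref{thm:att}--\ref{thm:amp-ext} are due to Peng and Garg, and theirs are the only proofs in this generality that we know of. For attenuation, they locate the lowest dense cluster of cutoffs and treat two cases, according to how many cutoffs lie below it. The second case requires a large gap between cutoffs and a growth estimate for expected maxima, and four exponents are tuned to make the cases fit together. For amplification, they remove the lowest $\epsilon C$ cutoffs, prove several estimates for the remaining colleges, and then bound the effect of the removed ones. Our proofs of Theorems~\ref{thm:att} and~\ref{thm:amp} use no clusters or tuned exponents, and they remove no colleges.

We keep several of their ideas: treating the cutoffs as given, comparing with the largest noise draw, taking ratios of tail probabilities, and using total capacity to identify the limit. Our key lemma also has an antecedent in the last proposition of their Appendix~B. There they note that a student who can afford only removed colleges must attend one of them, and use this to control an error term. What is new here is to apply that reasoning at the outset, to one college at a time, and to see that the resulting bound settles both regimes. We assume none of their results.

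\section{Model}\label{sec:model}

\subsection{Definitions}

A unit mass of students is to be matched to colleges $[C]=\{1,\dots,C\}$. Throughout, we fix a total capacity $S\in(0,1)$, a constant $\alpha>0$, and a distribution $\eta$ of student values that has connected support and no atoms. Let $v_S$ be the value with $\eta((v_S,\infty))=S$. It lies in the interior of the support, so every nondegenerate interval with endpoint $v_S$ has positive measure.

An \vocab{economy} specifies capacities $S_c<\alpha/C$ that sum to $S$, and a distribution $\rho$ of student types $(v,\succ)$. Here $v$ is a value and $\succ$ is a strict ranking of the colleges, all of which are preferred to being unmatched. The only restriction on $\rho$ is that $v$ has law $\eta$. A student's score at college $c$ is $v+X_c$, where $X_1,\dots,X_C$ are i.i.d.\ from $\DD$ and independent of the type.

Write $G(x)=\Pr[X_1>x]$, and let $X^{(n)}$ be the maximum of $n$ independent draws from $\DD$. We call $\DD$
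\begin{itemize}
\item \vocab{max-concentrating} if $\Var[X^{(n)}]\to0$ as $n\to\infty$;
\item \vocab{long-tailed} if $G$ is everywhere positive and $G(x+d)/G(x)\to1$ as $x\to\infty$, for each $d>0$.
\end{itemize}
These hypotheses are weaker than those of \citet{peng2024wisdom} in two respects. They require $\Var[X^{(n)}]=O(n^{-\beta})$ for some $\beta>0$, and they require the H\"older condition $\eta((x,x+\delta))=O(\delta^\gamma)$ for some $\gamma>0$, which excludes atoms.\footnote{The first difference matters for Gaussian noise, where $\Var[X^{(n)}]$ has order $1/\log n$ and so tends to zero more slowly than any power of $n$. See \citet{boucheron2012} for the upper bound.}

\subsection{Cutoff Characterization of Stable Matching}

Given cutoffs $P_1,\dots,P_C\in\RR$, a student can \vocab{afford} $c$ if $v+X_c>P_c$. Each student attends their favorite affordable college, and is unmatched if there is none. The cutoffs \vocab{clear the market} if each college $c$ receives a mass of exactly $S_c$. Like Peng and Garg, we define a \vocab{stable matching} to be an assignment produced by market-clearing cutoffs; \citet[Lemma~1]{azevedo2016} relate this to the absence of blocking pairs. Let $M(\DD,C)$ collect the stable matchings of all economies with noise $\DD$ and $C$ colleges.

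\subsection{Preliminaries}

Take $\mu\in M(\DD,C)$, and let $P=\min_c P_c$ be its lowest cutoff. A student of value $v$ can afford college $c$ with probability
\[
q_c(v)=G(P_c-v),
\]
and so is matched with probability
\[
p_\mu(v)=1-\prod_{c}\bigl(1-q_c(v)\bigr).
\]
Both functions are nondecreasing in $v$. Since all seats are filled,
\begin{equation}\label{eq:total}
\int p_\mu\,d\eta=S.
\end{equation}
In the proofs, limits are taken along an arbitrary sequence of stable matchings with $C\to\infty$. Convergence along every such sequence is equivalent to convergence uniformly over $M(\DD,C)$.

\section{Main Results}\label{sec:results}

Under light-tailed noise, the market recovers the noiseless threshold $v_S$.

\begin{theorem}[Attenuation]\label{thm:att}
Suppose $\DD$ is max-concentrating. For every $v\ne v_S$ and $\epsilon>0$ there is a $C_0$ such that every $\mu\in M(\DD,C)$ with $C>C_0$ satisfies
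\[
p_\mu(v)<\epsilon\quad\text{if }v<v_S,
\qquad\qquad
p_\mu(v)>1-\epsilon\quad\text{if }v>v_S.
\]
\end{theorem}

Under long-tailed noise, a student's value ceases to affect whether they are matched.

\begin{theorem}[Amplification]\label{thm:amp}
Suppose $\DD$ is long-tailed. For every $v\in\RR$ and $\epsilon>0$ there is a $C_0$ such that every $\mu\in M(\DD,C)$ with $C>C_0$ satisfies
\[
|p_\mu(v)-S|<\epsilon.
\]
\end{theorem}

In both statements, $C_0$ does not depend on the preferences, the individual capacities, or the choice of stable matching. The value $v$ may lie outside the support of $\eta$.

\section{Outline of Proofs}\label{sec:outline}

Apart from \eqref{eq:total}, the following lemma is all that we need to know about the market. It holds for every noise distribution.

\begin{lemma}[Single offers]\label{lem:key}
Let $a<v_S$, and put $K=\alpha/\eta((a,v_S))$. In every $\mu\in M(\DD,C)$, every college $c$ has $q_c(a)\le K/C$. Equivalently,
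\[
G(P-a)\le K/C.
\]
\end{lemma}

\begin{proof}
A student who can afford $c$ and no other college attends $c$. For a student of value $v$, this event has probability
\[
q_c(v)\prod_{j\ne c}\bigl(1-q_j(v)\bigr)\ \ge\ q_c(v)\bigl(1-p_\mu(v)\bigr).
\]
Counting only students with $v>a$, and using the monotonicity of $q_c$ and then \eqref{eq:total},
\[
\frac{\alpha}{C}\ >\ S_c\ \ge\ q_c(a)\int_{(a,\infty)}(1-p_\mu)\,d\eta
\ \ge\ q_c(a)\bigl(\eta((a,\infty))-S\bigr)
\ =\ q_c(a)\,\eta((a,v_S)).\qedhere
\]
\end{proof}

\paragraph{Theorem~\ref{thm:att} Proof Outline.}
By the lemma, the best of $C$ noise draws is at most $P-a$ with probability bounded away from zero. Since this best draw concentrates, it rarely exceeds $P-a$ by any fixed amount. So a student of value $v<a$ rarely has any score above even the lowest cutoff. Students below $v_S$ therefore take almost no seats, and the seats can be filled only if almost everyone above $v_S$ is matched.

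\paragraph{Theorem~\ref{thm:amp} Proof Outline.}
By the lemma, all cutoffs tend to infinity. Far out in a long tail, a fixed change in value multiplies each $q_c$ by a factor close to $1$. The same is then true of $p_\mu$. Thus $p_\mu$ is asymptotically constant, and \eqref{eq:total} identifies the constant.

\section{Extension: Coalitions of Colleges}\label{sec:coalitions}

Peng and Garg also study a \vocab{coalition}, a set $[C]$ of colleges inside a larger economy. A student's scores within the coalition are $v+X_c$, where $v\sim\eta$ and the $X_c$ are i.i.d.\ from $\DD$ and independent of $v$. Scores at the other colleges are arbitrary, as are the individual capacities. The whole economy still has capacity $S<1$, and all colleges are still acceptable to all students. For $B\subseteq[C]$, let
\[
p_\mu(v,B)=1-\prod_{c\in B}\bigl(1-q_c(v)\bigr)
\]
be the probability of affording some college in $B$. The arguments for Theorems~\ref{thm:att} and~\ref{thm:amp} also give their two results for this setting.

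\begin{theorem}[Attenuation in Coalitions]\label{thm:att-ext}
Suppose $\DD$ is max-concentrating, and let $\epsilon>0$. There is a $C_0$ such that, for every coalition of size $C>C_0$ and every stable matching $\mu$, some $v'\in\RR$ and some $B\subseteq[C]$ with $|B|>(1-\epsilon)C$ satisfy
\[
p_\mu(v,B)<\epsilon\quad\text{for }v<v'-\epsilon,
\qquad\qquad
p_\mu(v,[C])>1-\epsilon\quad\text{for }v>v'+\epsilon.
\]
\end{theorem}

\begin{theorem}[Amplification in Coalitions]\label{thm:amp-ext}
Suppose $\DD$ is long-tailed, and let $\epsilon>0$. There is a $C_0$ such that, for every coalition of size $C>C_0$ and every stable matching $\mu$, some $S'\in\RR$ and some $B\subseteq[C]$ with $|B|>(1-\epsilon)C$ satisfy $|p_\mu(v,B)-S'|<\epsilon$ for all $v$ outside a set of $\eta$-measure at most $\epsilon$.
\end{theorem}

\section{Rates and Intermediate Noise}\label{sec:further}

We return to the basic model. Under their polynomial hypotheses, Peng and Garg's proof bounds the mass of matched students below $v_S$ by $O(C^{-\kappa_0})$, where
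\[
\kappa_0=\frac{2\beta\gamma}{3\beta\gamma+2\beta+5\gamma+6}.
\]
The shorter proof gives a strictly larger exponent.

\begin{proposition}\label{prop:rate}
Suppose $\Var[X^{(n)}]=O(n^{-\beta})$, and $\eta((x,x+\delta))=O(\delta^\gamma)$ uniformly in $x$, where $\beta,\gamma>0$. Then, uniformly over $\mu\in M(\DD,C)$,
\[
\int_{-\infty}^{v_S}p_\mu\,d\eta=O(C^{-\kappa}),
\qquad
\kappa=\frac{\beta\gamma}{\beta\gamma+2\gamma+2}.
\]
\end{proposition}

For uniform noise and uniform values ($\beta=2$, $\gamma=1$), the exponent rises from $4/21$ to $1/3$.

Peng and Garg also ask what happens for noise between the two regimes, such as exponential or Gumbel noise. Lemma~\ref{lem:key} answers this for a class that contains both examples.

\begin{proposition}\label{prop:mid}
Let $\lambda>0$. Suppose $G$ is everywhere positive and $G(x+d)/G(x)\to e^{-\lambda d}$ as $x\to\infty$, for each $d>0$. Then for every $v\in\RR$, uniformly over $\mu\in M(\DD,C)$,
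\[
p_\mu(v)\to1-\exp(-\tau e^{\lambda v})\qquad\text{as }C\to\infty,
\]
where $\tau>0$ is the unique number for which the right side has $\eta$-integral $S$.
\end{proposition}

\section{Conclusion}\label{sec:conclusion}

Student preferences can affect the cutoffs in complicated ways, but they have no effect on a student with one offer. Such students alone force every cutoff to be high, and the tail of the noise then determines who is matched. The argument relies on independence across colleges. It would be interesting to find a version of Lemma~\ref{lem:key} for correlated noise.

\appendix

\section{Proof of Theorem~\ref{thm:att} (Attenuation)}\label{app:att}

We use a standard inequality. If $Y$ has finite variance and $Y'$ is an independent copy, then for all $x\in\RR$ and $d>0$,
\begin{equation}\label{eq:var}
\Var[Y]=\tfrac12\,\EE\bigl[(Y-Y')^2\bigr]\ \ge\ d^2\,\Pr[Y\le x]\,\Pr[Y>x+d].
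\end{equation}

\paragraph{Values below $v_S$.}
Let $v<v_S$. Fix $a\in(v,v_S)$, and take $K$ from Lemma~\ref{lem:key}. For $C\ge2K$,
\[
\Pr[X^{(C)}\le P-a]\ \ge\ (1-K/C)^C\ \ge\ 4^{-K},
\]
because $1-t\ge4^{-t}$ on $[0,\tfrac12]$. A matched student has some score above $P$, so $p_\mu(v)\le\Pr[X^{(C)}>P-v]$. Applying \eqref{eq:var} to $Y=X^{(C)}$, with $x=P-a$ and $d=a-v$, gives
\begin{equation}\label{eq:att}
p_\mu(v)\ \le\ \frac{4^K\Var[X^{(C)}]}{(a-v)^2}\ \longrightarrow\ 0.
\end{equation}

\paragraph{Values above $v_S$.}
Let $v>v_S$. By monotonicity and \eqref{eq:total},
\[
\eta((v_S,v))\,\bigl(1-p_\mu(v)\bigr)\ \le\ \int_{v_S}^\infty(1-p_\mu)\,d\eta\ =\ \int_{-\infty}^{v_S}p_\mu\,d\eta.
\]
The last integral tends to $0$ by \eqref{eq:att} and bounded convergence. Since $\eta((v_S,v))>0$, we get $p_\mu(v)\to1$.\qed

\section{Proof of Theorem~\ref{thm:amp} (Amplification)}\label{app:amp}

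Fix any $a<v_S$. Lemma~\ref{lem:key} gives $G(P-a)\to0$. Since $G$ is positive and nonincreasing, $P\to\infty$. Hence for fixed $u<w$, the long-tail property gives
\[
r:=\min_c\frac{q_c(u)}{q_c(w)}\ \ge\ \inf_{x\ge P-w}\frac{G(x+w-u)}{G(x)}\ \longrightarrow\ 1.
\]
Split the event of being matched according to the first affordable college in the order $1,\dots,C$. Since $r\,q_c(w)\le q_c(u)\le q_c(w)$ for all $c$,
\[
p_\mu(u)=\sum_c q_c(u)\prod_{j<c}\bigl(1-q_j(u)\bigr)
\ \ge\ r\sum_c q_c(w)\prod_{j<c}\bigl(1-q_j(w)\bigr)=r\,p_\mu(w).
\]
Therefore
\begin{equation}\label{eq:amp}
0\ \le\ p_\mu(w)-p_\mu(u)\ \le\ 1-r\ \longrightarrow\ 0.
\end{equation}
For any $v\in\RR$, \eqref{eq:total} and bounded convergence now give
\[
p_\mu(v)-S=\int\bigl(p_\mu(v)-p_\mu(u)\bigr)\,d\eta(u)\ \longrightarrow\ 0.
\]
This proves the theorem.\qed

\section{Proofs of Extended Results}\label{app:ext}

In the coalition setting we may assume $\epsilon<1$, and we write $p_\mu(v)=p_\mu(v,[C])$. Lemma~\ref{lem:key} is not available there, but its conclusion holds for most colleges. Peng and Garg prove a similar bound in their Appendix~B.

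\begin{lemma}\label{lem:most}
Suppose $p_\mu(a)\le1-e^{-L}$ with $L>0$, and put $K=L/\epsilon$. Then the set $B=\{c\in[C]:q_c(a)\le K/C\}$ has more than $(1-\epsilon)C$ members.
\end{lemma}

\begin{proof}
We have $\sum_c q_c(a)\le-\sum_c\log(1-q_c(a))=-\log(1-p_\mu(a))\le L$. So fewer than $\epsilon C$ terms exceed $L/(\epsilon C)$.
\end{proof}

The derivations of the bounds \eqref{eq:att} and \eqref{eq:amp} used only the inequalities $q_c(a)\le K/C$. They therefore apply to $p_\mu(\cdot,B)$, with $P=\min_{c\in B}P_c$.

\subsection{Proof of Theorem~\ref{thm:att-ext}}
The function $p_\mu$ is nondecreasing, with limits $0$ and $1$ at $-\infty$ and $+\infty$. So $v'=\sup\{v:p_\mu(v)\le1-\epsilon\}$ is finite, and $p_\mu(v)>1-\epsilon$ for $v>v'$. Apply Lemma~\ref{lem:most} with $a=v'-\epsilon/2$ and $L=\log(1/\epsilon)$. For $v<v'-\epsilon$ and large $C$, the bound \eqref{eq:att} gives
\[
p_\mu(v,B)\le4^{K+1}\epsilon^{-2}\Var[X^{(C)}].
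\]
Since $K$ depends only on $\epsilon$, this is less than $\epsilon$ once $C$ exceeds a threshold that depends only on $\epsilon$ and $\DD$.\qed

\subsection{Proof of Theorem~\ref{thm:amp-ext}}
Fix $a<v_S$, and fix $u<w$ with $\eta([u,w])\ge1-\epsilon$. Every student who can afford a college in the coalition is matched somewhere, so $p_\mu(a)\le S/\eta((a,\infty))<1$. Thus Lemma~\ref{lem:most} applies with an $L$ that does not depend on the economy. By \eqref{eq:amp}, we have $p_\mu(w,B)-p_\mu(u,B)<\epsilon$ for all large $C$, uniformly over economies and stable matchings. By monotonicity, $S'=p_\mu(u,B)$ works for every $v\in[u,w]$.\qed

\subsection{Proof of Proposition~\ref{prop:rate}}
Put $m=C^{-\kappa}$, $d=m^{1/\gamma}$, and $n=\lfloor Cm/(2\alpha)\rfloor$. Since $\kappa<1$, we have $n\to\infty$. For large $C$, choose $a<v_S$ with $\eta((a,v_S))=m$. Lemma~\ref{lem:key} gives $G(P-a)\le1/(2n)$, so $\Pr[X^{(n)}\le P-a]\ge\frac12$ by a union bound. Divide the colleges into $\lceil C/n\rceil=O(1/m)$ groups of size at most $n$. A union bound over the groups and \eqref{eq:var} give
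\[
p_\mu(a-d)\ \le\ \Bigl\lceil\frac Cn\Bigr\rceil\frac{2\Var[X^{(n)}]}{d^2}
\ =\ O\bigl(C^{-\beta}m^{-1-\beta-2/\gamma}\bigr)\ =\ O(m),
\]
where the last step uses $\beta/\kappa=\beta+2+2/\gamma$. Hence
\[
\int_{-\infty}^{v_S}p_\mu\,d\eta\ \le\ p_\mu(a-d)+\eta((a-d,a))+\eta((a,v_S))\ =\ O(m).
\]
This is the claimed bound.\qed

\subsection{Proof of Proposition~\ref{prop:mid}}
As in Appendix~\ref{app:amp}, Lemma~\ref{lem:key} gives $P\to\infty$. The rest is the usual Poisson approximation for maxima. For fixed $v$, we have $q_c(v)\to0$ and $q_c(v)/q_c(0)\to e^{\lambda v}$, both uniformly in $c$. Writing $T=\sum_c q_c(0)$, we get
\[
-\log\bigl(1-p_\mu(v)\bigr)=(1+o(1))\,Te^{\lambda v}.
\]
Suppose $T\to t\in[0,\infty]$ along a subsequence. Then \eqref{eq:total} and bounded convergence give
\[
\int\bigl(1-\exp(-te^{\lambda v})\bigr)\,d\eta(v)=S.
\]
The left side increases continuously and strictly from $0$ to $1$ as $t$ runs over $[0,\infty]$. So the equation has a unique solution $\tau$, which lies in $(0,\infty)$, and $T\to\tau$ along the whole sequence.\qed

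\end{document}
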